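\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\baselinestretch}{1.1}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Ex}[Lemma]{Example}
\newenvironment{Proof}[1][Proof]{\noindent{\sc #1.}\ }{~\rule{1ex}{1ex}\vspace{0.4truecm}}

\newcommand{\N}{\mathbb N}
\newcommand{\No}{{\mathbb N}_0}
\newcommand{\Ns}{{\mathbb N}_0^*}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\n}{\mathbf n}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\bx}{box}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\End}{End}

\title{Left and right projective modules over semilocal rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a semilocal ring, the countably generated projective right modules
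and the countably generated projective left modules form two submonoids
$M$ and $M'$ of $(\No\cup\{\infty\})^k$. We determine all pairs $(M,M')$
that occur, and we realize each of them with arbitrarily prescribed
residue division rings. When $M$ and $M'$ are finitely generated, the
conditions are that both contain the class of the ring, that both are
topologically closed, and that each is stable under subtracting elements
of the other. In general these conditions must be strengthened, and we
give the exact strengthening. This extends a theorem of Herbera and
P\v r\'\i hoda, who realized the pairs given by a finite system of linear
inequalities and the reversed system. The proof uses an invariant that
records the ranks of matrices with product zero and is preserved by
universal localization.
\end{abstract}

By a theorem of P\v r\'\i hoda \cite{P}, a projective module is determined
by its factor modulo the Jacobson radical. Over a semilocal ring with $k$
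simple modules this makes the classification of projective modules a
numerical problem. The countably generated projective right modules form a
submonoid $M$ of $(\No\cup\{\infty\})^k$, the left ones form another
submonoid $M'$, and one wants to know what these monoids can be and how
they constrain each other.

The corresponding problem for finitely generated projective modules was
solved by Facchini and Herbera \cite{FH}. Herbera and P\v r\'\i hoda
\cite{HP} showed that noetherian semilocal rings give exactly the solution
sets of finite systems of linear equations and congruences. Without chain
conditions the two sides may differ, as they do for the ring of Gerasimov
and Sakhaev \cite{GS}, whose projective modules were classified by
Dubrovin, P\v r\'\i hoda and Puninski \cite{DPP}. Using pullbacks of that
ring, Herbera and P\v r\'\i hoda \cite[Theorem~1.6]{HP2} realized the pairs
in which $M$ is defined by a system of inequalities and $M'$ by the
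reversed system. That theorem is the closest predecessor of the present
work. For later results on these monoids see \cite{HP3} and \cite{AABPV}.

Theorem~\ref{main} below characterizes all pairs $(M,M')$. It was known
that the finite vectors in $M$ determine those in $M'$
(\cite[Theorem~7.1]{FHS}, \cite[Corollary~2.14]{HP2}). We find that the
infinite vectors interact as well. If $x\in M$, $y\in M'$ and $y\le x$,
then $x-y\in M$, where $\infty-\infty=\infty$. For closed, finitely
generated monoids this rule and its mirror image are the whole
interaction. In general there is a further restriction: an infinite vector
on one side limits the growth of the finite vectors on the other side.

We obtain both monoids from a single invariant. An equation $CA=0$ between
matrices gives two vectors, the dimensions of the image of $A$ and of the
kernel of $C$ modulo the radical. These are the corners of a box in
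$\Z^k$. We show that the resulting system of boxes determines $M$ and
$M'$, and that every system of boxes occurs. The rings are universal
localizations of coproducts. This kind of construction is taken from
\cite{GS} and \cite{FH}; what we add is control over all the boxes.

In \S\ref{overview} we give the definitions and state the main result. In
\S\ref{relations} we recover the projective modules from the boxes.
Section~\ref{examples} contains consequences and examples. Among them are
the complete list of pairs when the ring is a product of two division
rings modulo its radical, and all the possibilities for the left side when
the projective right modules are free. Section~\ref{monoids} deals with the
combinatorics of the monoids, and in \S\ref{realizing} we construct the
rings and prove Theorem~\ref{main}.

\section{Preliminaries and statement of results}\label{overview}

Rings and ring homomorphisms are unital. We put $\N=\{1,2,\dots\}$,
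$\No=\N\cup\{0\}$ and $\Ns=\No\cup\{\infty\}$, with $0\cdot\infty=0$.
Vectors are ordered componentwise.

\subsection{Dimension monoids}
Fix a semisimple artinian ring
\[S=M_{n_1}(D_1)\times\cdots\times M_{n_k}(D_k),\qquad
\n=(n_1,\dots,n_k)\in\N^k,\]
where the $D_i$ are arbitrary division rings. For a countably generated
right or left $S$-module $X$, let $\dim X\in(\Ns)^k$ list the
multiplicities in $X$ of the simple modules belonging to the $k$ factors.

Let $\varphi\colon R\to S$ be an onto homomorphism with kernel $J(R)$. A
bar denotes reduction modulo $J(R)$. Let $V^*(R_R)$ and $V^*({}_RR)$ be the
monoids of isomorphism classes of countably generated projective right and
left modules. By \cite[Theorem~2.3]{P}, the map
$\dim_\varphi\colon\langle P\rangle\mapsto\dim\overline P$ embeds each of
them in $(\Ns)^k$. We call $(M,M')$ \emph{realizable over $S$} if there are
such $R$ and $\varphi$ with
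\[M=\dim_\varphi V^*(R_R),\qquad M'=\dim_\varphi V^*({}_RR).\]
The finitely generated projective modules then correspond to
$M\cap M'\cap\No^k$ \cite[Corollary~2.11]{HP2}.

\subsection{Conditions on a pair of monoids}
For $x\in(\Ns)^k$ put $I(x)=\{i\mid x_i=\infty\}$, and call $x$
\emph{finite} if $I(x)=\emptyset$. Let $x^\circ$ be obtained from $x$ by
replacing every $\infty$ by $0$. If $y\le x$, then $x-y$ denotes the vector
with entries $\infty$ on $I(x)$ and $x_i-y_i$ elsewhere.

We regard $\Ns$ as the one-point compactification of $\No$ and give
$(\Ns)^k$ the product topology. Thus $z$ lies in the closure of a set $X$
if and only if, for every finite $a\le z$, some $x\in X$ satisfies
$a\le x\le z$. It is enough to check this for $a\ge z^\circ$. A closed
submonoid that contains $x$ also contains $\infty\cdot x$.

\begin{Def}\label{compatible}
A pair $(M,M')$ is \emph{compatible} if $M$ and $M'$ are closed submonoids
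of $(\Ns)^k$ containing $\n$ and, for all $x\in M$ and $y\in M'$,
\[y\le x\ \Rightarrow\ x-y\in M,\qquad\qquad
x\le y\ \Rightarrow\ y-x\in M'.\]
\end{Def}

The next condition says that subtracting and then passing to the limit is
still possible after the infinite entries of the subtracted vectors have
been replaced by suitably large integers.

\begin{Def}\label{absorbs}
Let $M$ and $M'$ be submonoids of $(\Ns)^k$. A \emph{truncation} of $M'$ is
a map $\tau\colon M'\to\No^k$ with $y^\circ\le\tau(y)\le y$ for all $y$.
For $K\subseteq\{1,\dots,k\}$ let $M[\tau,K]$ be the set of differences
\[x-\bigl(\tau(y_1)+\cdots+\tau(y_r)\bigr),\]
where $r\ge0$, $x\in M$, $y_s\in M'$, $I(y_s)\subseteq K$ and
$\sum_s\tau(y_s)\le x$. We say that $M$ \emph{absorbs} $M'$ if there is a
truncation $\tau$ of $M'$ such that every $z\in(\Ns)^k$ lying in the
closure of $M[\tau,I(z)]$ belongs to $M$.
\end{Def}

\subsection{Systems of boxes}
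A \emph{box} is a set $[a,b]=\{x\in\Z^k\mid a\le x\le b\}$, where $a\le b$
in $\Z^k$. We have $[a,b]+[c,d]=[a+c,b+d]$ and $-[a,b]=[-b,-a]$.

\begin{Def}\label{boxes}
A \emph{system of boxes} is a set $\Gamma$ of boxes that contains $\{\n\}$
and $\{-\n\}$, is closed under sums, and contains every box that includes
one of its members. We define $M(\Gamma)$ to be the set of $x\in(\Ns)^k$
with the following property: for every $a\in\No^k$ with $a\le x$, there is
$b\in\No^k$ with $a\le b\le x$ and $[a,b]\in\Gamma$.
\end{Def}

The set $-\Gamma=\{-B\mid B\in\Gamma\}$ is again a system of boxes. The
system \emph{generated} by a family of boxes consists of all boxes that
include a finite sum of members of the family and copies of $\{\n\}$ and
$\{-\n\}$.

\subsection{The realization theorem}

\begin{Th}\label{main}
Let $S$ be any semisimple artinian ring, with $k$ and $\n$ as above. For
subsets $M$ and $M'$ of $(\Ns)^k$ the following are equivalent:
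\begin{itemize}
\item[(1)] $(M,M')$ is realizable over $S$.
\item[(2)] $M$ and $M'$ are submonoids containing $\n$, and each absorbs
the other.
\item[(3)] $M=M(\Gamma)$ and $M'=M(-\Gamma)$ for some system of boxes
$\Gamma$.
\end{itemize}
These statements imply
\begin{itemize}
\item[(4)] $(M,M')$ is compatible.
\end{itemize}
If $M$ and $M'$ are finitely generated monoids, or if $k\le2$, then all
four statements are equivalent.

If $S$ is an algebra over a field $F$, then in $(1)$ one can take
$\varphi\colon R\to S$ to be a homomorphism of $F$-algebras.
\end{Th}

In particular, realizability depends only on $\n$, and we may omit
``over $S$''. No extension of the residue fields is needed, and the $D_i$
may have different characteristics. Example~\ref{parabola} shows that $(4)$
does not imply $(1)$ for $k=3$.

\section{Matrix relations and projective modules}\label{relations}

Let $\varphi\colon\Lambda\to S$ be any ring homomorphism. A matrix $A$ over
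$\Lambda$ induces a matrix over each $D_i$. The ranks of these $k$ matrices
form a vector $\rk A=\rk_\varphi A\in\No^k$. Rank is additive on diagonal
sums, and the rank of a product is at most that of each factor. The
$m\times m$ identity matrix $1_m$ has rank $m\n$.

A \emph{relation of size $m$} over $\Lambda$ is a pair of matrices $(C,A)$
such that $C$ has $m$ columns, $A$ has $m$ rows and $CA=0$. We put
\[\bx(C,A)=[\,\rk A,\ m\n-\rk C\,].\]
The corners of this box are the dimensions of the submodules
$\im\varphi(A)\subseteq\Ker\varphi(C)$ of the right module $S^m$.

\begin{Def}
$\Gamma(\Lambda,\varphi)$ is the set of boxes that include $\bx(C,A)+t\n$
for some relation $(C,A)$ over $\Lambda$ and some $t\in\Z$.
\end{Def}

This is a system of boxes, because $\bx(1,0)=\{0\}$ and diagonal sums of
relations are relations. Transposition turns $(C,A)$ into a relation over
the opposite ring, with box $[\rk C,m\n-\rk A]=m\n-\bx(C,A)$. Hence
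\begin{equation}\label{op}
\Gamma(\Lambda^{\rm op},\varphi^{\rm op})=-\Gamma(\Lambda,\varphi).
\end{equation}

We use a criterion of Whitehead (\cite[Theorem~1.9]{W}, see also
\cite[\S1]{HP3}). Let $f_j\colon F_j\to F_{j+1}$, $j\ge1$, be maps between
finitely generated free modules. If for every $j>1$ there is
$h_j\colon F_{j+1}\to F_j$ with $h_jf_jf_{j-1}=f_{j-1}$, then
$\varinjlim F_j$ is projective. Such sequences also underlie the Cuntz
semigroup of \cite{AABPV}. The point of the next result is that, over a
semilocal ring, relations chosen independently can be linked into such a
sequence.

\begin{Prop}\label{recover}
Let $\varphi\colon R\to S$ be onto with kernel $J(R)$, and put
$\Gamma=\Gamma(R,\varphi)$. Then $\dim_\varphi V^*(R_R)=M(\Gamma)$ and
$\dim_\varphi V^*({}_RR)=M(-\Gamma)$.
\end{Prop}

\begin{Proof}
By (\ref{op}) it is enough to treat right modules.

Let $P$ be the image of an idempotent endomorphism $e$ of $R^{(\N)}$. Let
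$x=\dim\overline P$ and let $a\le x$ be finite. Choose $A\colon R^s\to P$
with $\dim\im\overline A\ge a$. The image of $A$ lies in some
$R^m\subseteq R^{(\N)}$, and $1-e$ restricts to a map $C\colon R^m\to R^r$
for some $r$. Then $(C,A)$ is a relation with $\rk A\ge a$, and
$\Ker\overline C=S^m\cap\overline P$ has dimension $b\le x$. So
$[a,b]\in\Gamma$, which proves $x\in M(\Gamma)$.

For the converse, note that a map between finitely generated projective
$R$-modules that is injective modulo $J(R)$ is a split monomorphism. This
follows from the semisimplicity of $S$ and Nakayama's Lemma.

Let $x\in M(\Gamma)$. Choose vectors $a_1\le b_1\le a_2\le b_2\le\cdots$ in
$\No^k$, with supremum $x$, such that $[a_j,b_j]\in\Gamma$. We claim that
there are maps of finitely generated free modules
\[E_j\stackrel{A_j}{\longrightarrow}F_j
\stackrel{C_j}{\longrightarrow}G_j,\qquad C_jA_j=0,\quad
\dim\im\overline{A_j}\ge a_j,\quad \dim\Ker\overline{C_j}\le b_j.\]
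Take a relation $(C,A)$ of size $m$ with $\bx(C,A)+t\n\subseteq[a_j,b_j]$.
If $t\ge0$, add to it the complex $R^t\stackrel{1}{\to}R^t\to0$. If
$t=-u<0$, then $\rk A\ge u\n$, so there is a map $g$ such that
$Ag\colon R^u\to R^m$ is injective modulo $J(R)$. The module
$F_j=R^m/Ag(R^u)$ is projective of dimension $(m-u)\n$, hence free. The
maps induced by $A$ and $C$ then have the claimed properties.

Put $K_j=\Ker\overline{C_j}$. Since
$\dim K_j\le b_j\le a_{j+1}\le\dim\im\overline{A_{j+1}}$, there is
$g_j\colon F_j\to E_{j+1}$ such that the reduction of $f_j=A_{j+1}g_j$ is
injective on $K_j$. The map $(f_j,C_j)\colon F_j\to F_{j+1}\oplus G_j$ is
then injective modulo $J(R)$. So $h_jf_j+l_jC_j=1$ for suitable $h_j$ and
$l_j$. As $C_jf_{j-1}=0$, we get $h_jf_jf_{j-1}=f_{j-1}$. Therefore
$P=\varinjlim F_j$ is a countably generated projective module.

Since $\overline{f_j}(\overline{F_j})\subseteq K_{j+1}$, the module
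$\overline P$ is the direct limit of the $K_j$ along injective maps. From
$a_j\le\dim K_j\le b_j$ we conclude that $\dim\overline P=x$.
\end{Proof}

\section{Consequences and examples}\label{examples}

In this section we assume Theorem~\ref{main} and the results of
\S\ref{monoids}. Nothing here is used in their proofs. We first recover
\cite[Theorem~1.6]{HP2}, now over an arbitrary $S$.

\begin{Ex}\label{inequalities}
Let $M$ be the set of solutions in $(\Ns)^k$ of finitely many conditions
$\ell(t)\in m\Ns$ and $\ell_1(t)\ge\ell_2(t)$, where the linear forms have
coefficients in $\No$. Let $D(M)$ be obtained by reversing the
inequalities. If $\n\in M\cap D(M)$, then $(M,D(M))$ is realizable.
\end{Ex}

\begin{Proof}
Both monoids are closed, since the forms are continuous. They are finitely
generated by \cite[Lemma~4.2]{HP2}. Let $x\in M$, $y\in D(M)$ and $y\le x$.
If $\ell_1(x-y)$ is finite, then so are the values of $\ell_1$ and $\ell_2$
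at $x$ and $y$, and
\[\ell_1(x-y)=\ell_1(x)-\ell_1(y)\ge\ell_2(x)-\ell_2(y)=\ell_2(x-y).\]
Likewise $\ell(x-y)$ is either $\infty$ or a difference of two multiples of
$m$. So $x-y\in M$, and by symmetry the pair is compatible.
\end{Proof}

Systems in which the inequalities are replaced by equalities are called
\emph{systems of equations} in \cite{HP}, where they are shown to describe
the noetherian case. They turn out to describe the left-right symmetric
case too.

\begin{Cor}
If $(M,M')$ is realizable, then $M\cap M'$ is defined by a system of
equations. A pair $(M,M)$ is realizable if and only if $\n\in M$ and $M$ is
defined by a system of equations.
\end{Cor}

\begin{Proof}
By \cite[Theorem~7.7]{HP} (cf.\ \cite[Remark~3.4]{HP2}), a submonoid $N$
containing $\n$ is defined by equations provided that, for every $x\in N$,
two things hold. First, $\infty\cdot x\in N$. Second, deleting the infinite
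entries from the vectors $x'\in N$ with $I(x')=I(x)$ gives a full affine
monoid, that is, a submonoid of some $\No^l$ closed under nonnegative
differences. The monoid $N=M\cap M'$ is closed, and it contains $x-y$
whenever $y\le x$ are in $N$; in particular it contains $x-x$. So both
requirements hold. The remaining implication is
Example~\ref{inequalities}, with each equation written as two inequalities.
\end{Proof}

Several pairs with $S=D_1\times D_2$ are given in \cite[\S3]{HP2}, where
the full list is left open. It is as follows.

\begin{Cor}\label{two}
Let $\n=(1,1)$, $L_1=\{\infty\}\times\No$ and $L_2=\No\times\{\infty\}$.
The realizable pairs are exactly
\begin{align*}
M&=\{x\in\No^2\mid x_1-x_2\in H\}\cup\{(\infty,\infty)\}\cup
\textstyle\bigcup_{i\in X}L_i,\\
M'&=\{y\in\No^2\mid y_2-y_1\in H\}\cup\{(\infty,\infty)\}\cup
\textstyle\bigcup_{i\in X'}L_i,
\end{align*}
where $H$ is a submonoid of $\Z$ and $X,X'\subseteq\{1,2\}$ satisfy two
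rules. If $H$ has a positive element, then $1\in X$ and $2\in X'$. If $H$
has a negative element, then $2\in X$ and $1\in X'$.
\end{Cor}

\begin{Proof}
In a compatible pair both monoids are stable under adding and subtracting
$\n$. So membership of a finite vector depends only on the difference of
its entries, and each monoid either contains $L_i$ or misses it.
Subtracting from multiples of $\n$ shows that the two finite parts are
related as stated. The rules on $X$ and $X'$ say precisely that $M$ and
$M'$ are closed. Conversely, the listed sets are monoids. The subtraction
rules hold for finite vectors because $H$ is a monoid, and for the others
because $I(x-y)=I(x)$.
\end{Proof}

For instance, take $H=\{0,2,3,4,\dots\}$, and let $P$ and $Q$ have
dimensions $(2,0)$ and $(3,0)$. Then $Q^2\cong P^3$, but $P$ is not a
direct summand of $Q$. Finitely generated projective modules over a
semilocal ring cannot behave in this way. Hence $\End_R(P)$ is not
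semilocal, although $\overline P$ is finitely generated; compare the
question at the end of \cite[\S4]{HP2}.

In \cite[Example~3.6(iv)]{HP2} all projective modules are free on one side
but not on the other. We can now say exactly what the other side can be.

\begin{Cor}\label{free}
The pair $(\Ns\n,M')$ is realizable if and only if $M'$ is a closed
submonoid such that $M'\cap\No^k=\No\n$ and $y-\n\in M'$ whenever
$\n\le y\in M'$. In particular, there is a semilocal ring $R$ whose
projective right modules are all free and for which $V^*({}_RR)$ is not
finitely generated.
\end{Cor}

\begin{Proof}
Put $M=\Ns\n$. The stated conditions are equivalent to the compatibility of
$(M,M')$, so they are necessary. If they hold, then $M$ absorbs $M'$ by
Lemma~\ref{fg} and Proposition~\ref{linear}. Let $\sigma$ be any truncation
of $M$. For $K\ne\{1,\dots,k\}$ we have $M'[\sigma,K]=M'$. As $M'$ is
closed and contains $\infty\cdot\n$, it absorbs $M$.

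For the last claim let $\n=(1,1,1,1)$, and let $H$ be a submonoid of
$\No^2$ that is not finitely generated, such as $\{0\}\cup(\N\times\No)$.
Let $M'$ consist of $\No\n$, the vectors $(\infty,h_1,h_2,0)+t\n$ with
$h\in H$ and $t\in\No$, and all $y$ with $I(y)\supsetneq\{1\}$. This monoid
satisfies the conditions. Its submonoid
$\{0\}\cup\{(\infty,h_1,h_2,0)\mid h\in H\}$ is closed under summands and
maps onto $H$, so $M'$ is not finitely generated. Over a ring realizing
$(M,M')$, the countably generated projective right modules are free. By
Kaplansky's theorem so are all the others.
\end{Proof}

The last two examples explain why Definition~\ref{absorbs} is needed.

\begin{Ex}\label{parabola}
Let $\n=(1,1,1)$ and
$G=\{x\in\Z^3\mid x_2\ge x_3,\ x_1-x_3\le(x_2-x_3)^2\}$. Put
\begin{align*}
M&=(G\cap\No^3)\cup\{x\mid x_2=\infty\},\\
M'&=((-G)\cap\No^3)\cup\{y\mid y_1=\infty\mbox{ or }y_3=\infty\}.
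\end{align*}
Then $(M,M')$ is compatible but not realizable.
\end{Ex}

\begin{Proof}
The set $G$ is a monoid containing $\pm\n$. It follows that $M$ and $M'$
are monoids obeying the subtraction rules. For each finite value of $x_2$
there are only finitely many $x\in M$. For each finite value of $(y_1,y_3)$
there are only finitely many $y\in M'$. So both monoids are closed.

Let $y=(\infty,1,0)\in M'$. Any truncation of $M'$ has $\tau(y)=(d,1,0)$
for some $d$. For $t\ge d$ the set $M[\tau,\{1\}]$ contains
$(t^2,t,0)-t\tau(y)=(t^2-dt,0,0)$. These vectors converge to
$(\infty,0,0)\notin M$, so $M$ does not absorb $M'$.
\end{Proof}

\begin{Ex}\label{chain}
For $\n=(1,1,1,1)$ there is a descending chain of realizable pairs whose
intersection is not realizable.
\end{Ex}

\begin{Proof}
For $d\in\N$ let $\Gamma_d$ be generated by the one-point boxes
$\{(jt,t,j,0)\}$ with $j,t\in\N$, and by the boxes
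$-[(p,1,0,0),(q,1,0,0)]$ with $0\le p\le q$ and $q\ge d$. The pairs
$(M(\Gamma_d),M(-\Gamma_d))$ are realizable and decrease with $d$. Let
$(M,M')$ be their intersection.

We claim that $z_d=(\infty,0,d,0)\notin M(\Gamma_d)$. Otherwise some sum of
generators of $\Gamma_d$ and copies of $\{\n\}$ and $\{-\n\}$ has a lower
corner $(w,0,d,0)$ with $w\ge1$. By the fourth entry, the copies of $\n$
and $-\n$ cancel. By the third entry, only indices $j\le d$ occur. The form
$x_1-dx_2$ is then nonpositive at the lower corner of every remaining
summand, which contradicts $w\ge1$.

Now $y=(\infty,1,0,0)\in M'$ and $(jt,t,j,0)\in M$ for all $j,t\in\N$.
Given a truncation of $M'$, write $\tau(y)=(d-1,1,0,0)$. The vectors
$(dt,t,d,0)-t\tau(y)=(t,0,d,0)$ converge to $z_d\notin M$. So $M$ does not
absorb $M'$.
\end{Proof}

Consequently the realizable pairs cannot be described by any family of
rules of the form ``if these vectors lie in $M$ and those lie in $M'$, then
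this vector lies in $M$ (or in $M'$)'', even if infinitely many premises
are allowed. Conditions of that form pass to intersections.

\section{Monoids defined by systems of boxes}\label{monoids}

\begin{Prop}\label{intrinsic}
Statements $(2)$ and $(3)$ of Theorem~\ref{main} are equivalent, and they
imply $(4)$.
\end{Prop}

\begin{Proof}
$(3)\Rightarrow(2)$. A finite vector below $x+x'$ is the sum of a finite
vector below $x$ and one below $x'$. Hence $M$ and $M'$ are closed under
sums. They contain $0$ and $\n$. By symmetry it remains to show that $M$
absorbs $M'$.

For each $y\in M'$ choose a finite $\tau(y)\le y$ with
$[y^\circ,\tau(y)]\in-\Gamma$. This defines a truncation. Let $z$ lie in
the closure of $M[\tau,I(z)]$ and let $a\le z$ be finite. Choose $x\in M$
and $y_s\in M'$ with $I(y_s)\subseteq I(z)$ and
$a\le x-\sum_s\tau(y_s)\le z$. As $x\in M(\Gamma)$, there is a finite
$b\le x$ with $[a+\sum_s\tau(y_s),b]\in\Gamma$. Adding the boxes
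$[-\tau(y_s),-y_s^\circ]\in\Gamma$ gives
\[\textstyle[\,a,\ b-\sum_sy_s^\circ\,]\in\Gamma.\]
Outside $I(z)$ the vectors $y_s^\circ$ and $\tau(y_s)$ agree, so
$b-\sum_sy_s^\circ\le z$. Thus $z\in M$.

$(2)\Rightarrow(3)$. Let $\tau$ and $\sigma$ be truncations of $M'$ and of
$M$, respectively, as in Definition~\ref{absorbs}. Write $\chi_K$ for the
characteristic vector of $K$. For $x\in M$, $y\in M'$ and finite vectors
$c,c'$ with $x^\circ\le c\le x$ and $y^\circ\le c'\le y$, put
\[B(x,c)=[\,c,\ \max(c,\sigma(x))+\chi_{I(x)}\,],\quad
B'(y,c')=[\,c',\ \max(c',\tau(y))+\chi_{I(y)}\,].\]
The upper corner of $B(x,c)$ is at most $x$, and the sides of this box have
positive length exactly on $I(x)$. The same holds for $B'(y,c')$ and $y$.
Let $\Gamma$ be generated by all the boxes $B(x,c)$ and $-B'(y,c')$. These
include $\{\n\}$ and $\{-\n\}$. By construction $M\subseteq M(\Gamma)$.

Let $z\in M(\Gamma)$, and let $a$ be finite with $z^\circ\le a\le z$. There
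are a finite $b\le z$ and a sum of generators with
\[\textstyle\sum_rB(x_r,c_r)-\sum_sB'(y_s,c'_s)\subseteq[a,b].\]
Outside $I(z)$ the vectors $a$, $b$ and $z$ agree. So all the sets $I(x_r)$
and $I(y_s)$ lie in $I(z)$. Put $x=\sum_rx_r\in M$ and
$w=\sum_s\tau(y_s)$. The lower corner $v$ of the displayed sum satisfies
$v+w\le x$, with equality outside $I(z)$. Since $a\le v\le b$, we obtain
$w\le x$ and $a\le x-w\le z$. Thus $z$ lies in the closure of
$M[\tau,I(z)]$, and so $z\in M$. This proves $M=M(\Gamma)$. By symmetry,
$M'=M(-\Gamma)$.

$(2)\Rightarrow(4)$. Since $M\subseteq M[\tau,K]$ for every $K$, the monoid
$M$ is closed. If $x\in M$, $y\in M'$ and $y\le x$, then
$z=x-y=x-\tau(y)$ lies in $M[\tau,I(z)]$, hence in $M$. The conditions on
$M'$ follow by symmetry.
\end{Proof}

The obstruction in Example~\ref{parabola} is quadratic growth. When growth
is at most linear, compatibility suffices.

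\begin{Def}
A submonoid $M$ of $(\Ns)^k$ is \emph{linearly bounded} if there is
$c\in\N$ with the following property. Whenever $x\in M$,
$i\in K\subseteq\{1,\dots,k\}$ and
\[\textstyle c\,\bigl(1+\sum_{l\notin K}x_l\bigr)<x_i<\infty,\]
there is $x'\in M$ such that $x'\ge x$, $x'_i=\infty$ and $x'_l=x_l$ for
all $l\notin K$.
\end{Def}

\begin{Lemma}\label{fg}
Let $(M,M')$ be compatible. If $M$ is finitely generated, or if $k\le2$,
then $M$ is linearly bounded.
\end{Lemma}

\begin{Proof}
Suppose that $M$ has a finite generating set, and let $c\ge1$ bound the
finite entries of the generators. Given $x$, $K$ and $i$ as in the
definition, write $x$ as a sum of generators. At most
$\sum_{l\notin K}x_l$ of the summands have a nonzero entry outside $K$, and
each of them contributes at most $c$ to $x_i$. So some summand $g$ vanishes
outside $K$ and has $g_i>0$. Take $x'=x+\infty\cdot g$.

Suppose that $k\le2$, and let $c=\max_jn_j$. If $K=\{1,\dots,k\}$, take
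$x'=\infty\cdot\n$. Otherwise we may assume that $k=2$ and $K=\{1\}$. Then
$x$ is finite, and $g=n_2x-x_2\n=(n_2x_1-n_1x_2,0)$ has positive first
entry. It lies in $M$ by compatibility. Again take $x'=x+\infty\cdot g$.
\end{Proof}

\begin{Prop}\label{linear}
If $(M,M')$ is compatible and $M$ is linearly bounded, then $M$ absorbs
$M'$.
\end{Prop}

\begin{Proof}
Let $c$ be the constant for $M$, and write $|y|$ for the sum of the finite
entries of $y$. Define $\tau(y)$ by replacing every infinite entry of $y$
by $ck|y|$.

Let $z$ lie in the closure of $M[\tau,K]$, where $K=I(z)$. Let $a$ be
finite, with $z^\circ\le a\le z$ and $a_i>c(1+|z|)$ for all $i\in K$.
Consider the choices of $x\in M$ and $y_1,\dots,y_r\in M'$ such that
\begin{equation}\label{choice}
\textstyle I(y_s)\subseteq K,\qquad \sum_s\tau(y_s)\le x,\qquad
a\le x-\sum_s\tau(y_s)\le z.
\end{equation}
Take one with $r$ minimal and, subject to this, with $I(x)$ maximal. We
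show that $r=0$. Then $a\le x\le z$. As $a$ may be arbitrarily large on $K$
and $M$ is closed, it will follow that $z\in M$.

Suppose that $r>0$. If $I(y_s)\subseteq I(x)$ for some $s$, then $y_s\le x$
and $x-\tau(y_s)=x-y_s\in M$, contrary to the minimality of $r$. So every
$I(y_s)$ meets $K\setminus I(x)$. Put $N=\sum_s|y_s|$. There is
$i\in K\setminus I(x)$ such that the sum of the $|y_s|$ with $i\in I(y_s)$
is at least $N/k$. Outside $K$ we have $x=z+\sum_sy_s$, and therefore
\[\textstyle\infty>x_i\ge a_i+cN>c(1+|z|+N)\ge
c\,\bigl(1+\sum_{l\notin K}x_l\bigr).\]
Linear boundedness now provides $x'\in M$ that satisfies (\ref{choice})
with the same $y_s$ and has $I(x')\supsetneq I(x)$. This is a
contradiction.
\end{Proof}

\section{Realizing systems of boxes}\label{realizing}

It remains to construct the rings. We prove the following.

\begin{Th}\label{allboxes}
For every system of boxes $\Gamma$ there are a ring $R$ and an onto
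homomorphism $\varphi\colon R\to S$ with kernel $J(R)$ such that
$\Gamma(R,\varphi)=\Gamma$. If $S$ is an algebra over a field $F$, then
$\varphi$ can be taken to be a homomorphism of $F$-algebras.
\end{Th}

We first show that the condition on the kernel can always be arranged
afterwards. Given $\varphi\colon\Lambda\to S$, let $\Sigma$ be the set of
square matrices over $\Lambda$ whose images under $\varphi$ are invertible.
Let $\Lambda_\Sigma$ be the universal $\Sigma$-inverting ring. The set
$\Sigma$ contains the identity matrices and all block triangular matrices
with diagonal blocks in $\Sigma$, so Malcolmson's criterion applies. We
need this part of it.

\begin{Th}\label{malcolmson}
{\rm(\cite{M1}, \cite[Theorem~4.2]{S}; see also \cite[\S3.2.2]{BS})}
Every matrix over $\Lambda_\Sigma$ has the form $XZ^{-1}Y$, with $X$ and
$Y$ matrices over $\Lambda$ and $Z\in\Sigma$. If $XZ^{-1}Y=0$, then there
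are $L,L'\in\Sigma$ and matrices $X',Y',U,V$ over $\Lambda$ such that
\[\begin{pmatrix}Z&0&0&Y\\0&L&0&0\\0&0&L'&Y'\\X&X'&0&0\end{pmatrix}=UV,\]
where the number of columns of $U$ is the sum of the sizes of $Z$, $L$ and
$L'$.
\end{Th}

The first assertion of the next proposition goes back to Cohn \cite{C}. The
second is in the spirit of the work of Gerasimov \cite{G} and Malcolmson
\cite{M2} on relations in localizations of $n$-firs.

\begin{Prop}\label{localization}
Let $\varphi\colon\Lambda\to S$ be onto, let $R=\Lambda_\Sigma$, and let
$\psi\colon R\to S$ be the induced map. Then $\psi$ is onto with kernel
$J(R)$, and $\Gamma(R,\psi)=\Gamma(\Lambda,\varphi)$.
\end{Prop}

\begin{Proof}
Let $r=XZ^{-1}Y\in\Ker\psi$. The Schur complement of $Z$ in
$\left(\begin{smallmatrix}Z&Y\\X&1\end{smallmatrix}\right)$ is $1-r$. So
this matrix belongs to $\Sigma$, and hence $1-r$ is invertible in $R$. Thus
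$\Ker\psi\subseteq J(R)$. Equality holds because $\psi$ is onto and $S$ is
semisimple.

Clearly $\Gamma(\Lambda,\varphi)\subseteq\Gamma(R,\psi)$. Let $(C,A)$ be a
relation of size $m$ over $R$. Write $C=X_1P^{-1}Y_1$ and $A=X_2Q^{-1}Y_2$,
where $P,Q\in\Sigma$ have sizes $p$ and $q$. Then
\[0=CA=\begin{pmatrix}X_1&0&0\end{pmatrix}
\begin{pmatrix}P&-Y_1&0\\0&1_m&-X_2\\0&0&Q\end{pmatrix}^{-1}
\begin{pmatrix}0\\0\\Y_2\end{pmatrix}.\]
Theorem~\ref{malcolmson} gives $L,L'\in\Sigma$, of sizes $l$ and $l'$, and
an equation over $\Lambda$
\[\begin{pmatrix}
P&-Y_1&0&0&0&0\\
0&1_m&-X_2&0&0&0\\
0&0&Q&0&0&Y_2\\
0&0&0&L&0&0\\
0&0&0&0&L'&Y'\\
X_1&0&0&X'&0&0
\end{pmatrix}=UV,\]
in which $U$ has $\mu=p+m+q+l+l'$ columns. Let $C'$ consist of the block
rows $1,4,6$ of $U$, and let $A'$ consist of the block columns $3,5,6$ of
$V$. The corresponding nine blocks on the left are zero. So $(C',A')$ is a
relation of size $\mu$ over $\Lambda$. Eliminating the blocks that are
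invertible over $S$, we find
\begin{align*}
\rk C'&\ge\rk C'V=
\rk\begin{pmatrix}P&-Y_1&0\\0&0&L\\X_1&0&X'\end{pmatrix}=(p+l)\n+\rk C,\\
\rk A'&\ge\rk UA'=
\rk\begin{pmatrix}-X_2&0&0\\Q&0&Y_2\\0&L'&Y'\end{pmatrix}=(q+l')\n+\rk A.
\end{align*}
Hence $\bx(C',A')\subseteq\bx(C,A)+(q+l')\n$, and so
$\bx(C,A)\in\Gamma(\Lambda,\varphi)$.
\end{Proof}

To handle coproducts we describe boxes in terms of modules. Given
$\varphi\colon\Lambda\to S$ and a finitely generated left $\Lambda$-module
$N$, put $d(N)=\dim(S\otimes_\Lambda N)$. For a homomorphism $f$ with
domain $N$, put $\rk f=\dim\im(S\otimes_\Lambda f)$.

\begin{Lemma}\label{modules}
For a system of boxes $\Gamma$ the following are equivalent:
\begin{itemize}
\item[(i)] $\Gamma(\Lambda,\varphi)\subseteq\Gamma$.
\item[(ii)] $[\rk f,d(N)]\in\Gamma$ for every finitely generated left
module $N$ and every homomorphism $f\colon N\to\Lambda^s$, $s\in\N$.
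\item[(iii)] The same holds whenever $f$ is the inclusion of a submodule.
\end{itemize}
\end{Lemma}

\begin{Proof}
$(i)\Rightarrow(ii)$. Write $N=\Lambda^m/K$. The composite
$\Lambda^m\to N\to\Lambda^s$ is right multiplication by a matrix $A$, and
$\rk A=\rk f$. Choose finitely many rows in $K$ whose images generate the
image of $S\otimes_\Lambda K$ in $S^m$, and let $C$ be the matrix they
form. Then $CA=0$ and $d(N)=m\n-\rk C$.

$(ii)\Rightarrow(iii)$ is trivial.

$(iii)\Rightarrow(i)$. For a relation $(C,A)$ of size $m$, let $f$ be the
inclusion of $N=\Lambda^mA$ in $\Lambda^s$. Then $\rk f=\rk A$. The rows of
$C$ lie in the kernel of $\Lambda^m\to N$, so $d(N)\le m\n-\rk C$. Thus
$\bx(C,A)\supseteq[\rk f,d(N)]$.
\end{Proof}

\begin{Th}\label{bergman}
{\rm(Bergman \cite[Proposition~2.1 and Theorem~2.2]{B})}
Let $\Lambda_0$ be a finite product of fields. Let $\Lambda$ be the
coproduct over $\Lambda_0$ of a nonempty family of rings $\Lambda_i$
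containing $\Lambda_0$. Then each $\Lambda_i$ embeds in $\Lambda$, and
$\Lambda$ is projective as a left and as a right $\Lambda_i$-module. Every
submodule of a free left $\Lambda$-module is isomorphic to
$\bigoplus_i\Lambda\otimes_{\Lambda_i}N_i$ for some left
$\Lambda_i$-modules $N_i$.
\end{Th}

\begin{Cor}\label{coproduct}
In this situation, let $\varphi\colon\Lambda\to S$ be a homomorphism and
let $\Gamma$ be a system of boxes. If
$\Gamma(\Lambda_i,\varphi|_{\Lambda_i})\subseteq\Gamma$ for all $i$, then
$\Gamma(\Lambda,\varphi)\subseteq\Gamma$.
\end{Cor}

\begin{Proof}
Let $f\colon N\to\Lambda^s$ be the inclusion of a finitely generated
submodule, and write $N=\bigoplus_i\Lambda\otimes_{\Lambda_i}N_i$. Since
$\Lambda$ is flat over each $\Lambda_i$, we may assume that the $N_i$ are
finitely generated and almost all zero. The $\Lambda_i$-linear map
$N_i\to\Lambda^s$ induced by $f$ has projective target. So it factors
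through a map $f_i\colon N_i\to\Lambda_i^{s_i}$ with $s_i$ finite. Then $f$
factors through $\bigoplus_i\Lambda\otimes f_i$, whence
$\rk f\le\sum_i\rk f_i$. Also $d(N)=\sum_id(N_i)$. Thus $[\rk f,d(N)]$
includes $\sum_i[\rk f_i,d(N_i)]$, which lies in $\Gamma$ by
Lemma~\ref{modules}(ii). Now Lemma~\ref{modules}(iii) applies.
\end{Proof}

The next example is the building block. It produces one prescribed box and
no boxes outside $\Gamma$.

\begin{Ex}\label{block}
Let $S$ be an algebra over a field $F$, let $\Gamma$ be a system of boxes,
and let $B=[a,b]\in\Gamma$ with $a\ge0$. There is a homomorphism of
$F$-algebras $\varphi_B\colon\Lambda_B\to S$ with
$\Gamma(\Lambda_B,\varphi_B)\subseteq\Gamma$, and there is a relation
$(C_B,A_B)$ over $\Lambda_B$ with box $B$. Moreover, the matrices that
$C_B$ and $A_B$ induce over the $D_i$ have all their entries in $\{0,1\}$.
\end{Ex}

\begin{Proof}
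Choose $m\ge1$ with $b\le m\n$. In $M_m(S)=\prod_iM_{mn_i}(D_i)$ choose
diagonal matrices $E$ and $E'$, with entries $0$ and $1$, such that
$\rk E=a$, $\rk E'=m\n-b$ and $E'E=0$.

Let $T$ be the $F$-algebra with basis $e_1,e_2,e_3,u,v$, where the $e_i$
are orthogonal idempotents with sum $1$ and
\[v=e_1ve_2,\qquad u=e_2ue_3,\qquad vu=0.\]
Define $\psi\colon T\to M_3(M_m(S))=M_{3m}(S)$ by sending $e_i$ to the
$i$-th diagonal block idempotent, $v$ to $E'$ in position $(1,2)$, and $u$
to $E$ in position $(2,3)$. A matrix over $M_{3m}(S)$ has the same rank as
the corresponding matrix over $S$. Also $\Gamma$ is a system of boxes for
the vector $3m\n$. So Lemma~\ref{modules} and Corollary~\ref{coproduct}
apply to $\Gamma$ and to maps into $M_{3m}(S)$.

We claim that $\Gamma(T,\psi)\subseteq\Gamma$. Let $f\colon N\to T^s$ be
the inclusion of a left submodule. The module $N$ is a complex of vector
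spaces $e_3N\stackrel{u}{\to}e_2N\stackrel{v}{\to}e_1N$. The first map is
injective, because $e_3T=Fe_3$. Hence $N$ is a direct sum of, say, $p$
modules of the form $Te_i$ and $q$ copies of $Tu\cong Te_2/Tv$. We have
$d(Te_i)=m\n$ and $d(Tu)=m\n-\rk E'=b$. A map $Tu\to T^s$ sends $u$ to an
element of $e_2T^s$ that is annihilated by $v$. As $e_2T=Fe_2+Fu$, that
element is $u\lambda$ for a row $\lambda\in F^s$. So the map has rank at
most $\rk E=a$. Altogether
\[\rk f\le pm\n+qa,\qquad d(N)=pm\n+qb,\]
and the claim follows from Lemma~\ref{modules}.

For the natural map $M_{3m}(F)\to M_{3m}(S)$ all ranks are multiples of
$\n$, so all its boxes lie in $\Gamma$. Identify $F^3=\sum_iFe_i$ with the
span of the three block idempotents in $M_{3m}(F)$. Let $\Lambda'$ be the
coproduct of $T$ and $M_{3m}(F)$ over $F^3$, and let
$\psi'\colon\Lambda'\to M_{3m}(S)$ be the induced map. By
Corollary~\ref{coproduct}, $\Gamma(\Lambda',\psi')\subseteq\Gamma$.

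The ring $\Lambda'$ contains a full set of matrix units, and $\psi'$
preserves them. Hence $\Lambda'=M_{3m}(\Lambda_B)$ and
$\psi'=M_{3m}(\varphi_B)$ for a homomorphism of $F$-algebras
$\varphi_B\colon\Lambda_B\to S$. The box of a relation $(C,A)$ over
$\Lambda_B$ does not change if we replace $C$ and $A$ by
$\left(\begin{smallmatrix}C&0\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}A\\0\end{smallmatrix}\right)$, or if we add zero
rows to $C$ or zero columns to $A$. In this way we can make all sizes
divisible by $3m$ and obtain a relation over $\Lambda'$. Hence
$\Gamma(\Lambda_B,\varphi_B)\subseteq\Gamma$.

Finally, let $C_B$ be the $(1,2)$ block of $v$ and let $A_B$ be the $(2,3)$
block of $u$. Then $C_BA_B=0$, $\varphi_B(C_B)=E'$ and $\varphi_B(A_B)=E$.
\end{Proof}

\begin{Proof}[Proof of Theorem~\ref{allboxes}]
A universal localization of an $F$-algebra is an $F$-algebra. So, by
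Proposition~\ref{localization}, it is enough to find an onto homomorphism
$\varphi\colon\Lambda\to S$ with $\Gamma(\Lambda,\varphi)=\Gamma$, and to
make it a homomorphism of $F$-algebras when $S$ is an $F$-algebra.

\medskip
\noindent\textbf{Step 1.} \emph{The case in which $S$ is an algebra over a
field $F$.}

Let $\Lambda$ be the coproduct over $F$ of the algebras $\Lambda_B$, for
all $B\in\Gamma$ with nonnegative lower corner, and of polynomial rings
$F[t_s]$, for all $s\in S$. The maps $\varphi_B$ and $t_s\mapsto s$ define
an onto homomorphism $\varphi\colon\Lambda\to S$.

A finitely generated submodule $N$ of a free $F[t_s]$-module is free, so
$d(N)\in\No\n$. By Lemma~\ref{modules}, the boxes of $F[t_s]$ lie in
$\Gamma$. Example~\ref{block} and Corollary~\ref{coproduct} now give
$\Gamma(\Lambda,\varphi)\subseteq\Gamma$. Conversely, every member of
$\Gamma$ is a translate of some $\bx(C_B,A_B)$ by a multiple of $\n$. So
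equality holds.

\medskip
\noindent\textbf{Step 2.} \emph{The general case.}

Choose a free ring $\Z\langle X\rangle$ with onto homomorphisms to all the
$D_i$. By Dicks and Sontag \cite{DS}, $\Z\langle X\rangle$ is a Sylvester
domain and therefore embeds in a division ring $\mathcal U$ so that inner
rank is preserved. This means that a matrix over $\Z\langle X\rangle$ of
rank $\rho$ over $\mathcal U$ factors through a free
$\Z\langle X\rangle$-module of rank $\rho$. Its image over any $D_i$
therefore has rank at most $\rho$.

Apply Step 1 to the $\Q$-algebra $S_1=\prod_iM_{n_i}(\mathcal U)$, and call
the resulting map $\varphi_1\colon\Lambda_1\to S_1$. Let $\Lambda$ be the
inverse image under $\varphi_1$ of $\prod_iM_{n_i}(\Z\langle X\rangle)$.
Composing $\varphi_1$ with the maps $\Z\langle X\rangle\to D_i$ gives an
onto homomorphism $\varphi\colon\Lambda\to S$. We have
$\rk_\varphi A\le\rk_{\varphi_1}A$ for every matrix $A$ over $\Lambda$. So
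the $\varphi$-box of a relation over $\Lambda$ includes its
$\varphi_1$-box, and $\Gamma(\Lambda,\varphi)\subseteq\Gamma$.

By the last assertion of Example~\ref{block}, the relations $(C_B,A_B)$ are
defined over $\Lambda$, and they have the same boxes for $\varphi$ as for
$\varphi_1$. Hence $\Gamma(\Lambda,\varphi)=\Gamma$.
\end{Proof}

\begin{Proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{recover} gives $(1)\Rightarrow(3)$. Together with
Theorem~\ref{allboxes}, it gives $(3)\Rightarrow(1)$ and the statement on
$F$-algebras. Proposition~\ref{intrinsic} gives
$(2)\Leftrightarrow(3)\Rightarrow(4)$. Finally, suppose that $(4)$ holds
and that both monoids are finitely generated or $k\le2$. Then
Lemma~\ref{fg} and Proposition~\ref{linear}, applied to $(M,M')$ and to
$(M',M)$, give $(2)$.
\end{Proof}

\end{document}
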